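# A short proof of the central limit theorem for linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Benoist–Quint central limit theorem for products of i.i.d. invertible real matrices. We prove the full statement: only a second moment is assumed, proximality is not assumed, and the limiting variance is positive. The main observation is that two points moved by the same random matrices spend a bounded expected time at each distance scale. This holds without any moment assumption, and it replaces all the large deviation and regularity estimates of the original proof.

## 1. Introduction

Let $\mu$ be a Borel probability measure on $\mathrm{GL}(V)$, where $V=\mathbb R^d$, and let $\Gamma$ be the semigroup generated by its support. We call $\Gamma$ *strongly irreducible* if it preserves no nonempty finite union of nonzero proper subspaces of $V$. Let $g_1,g_2,\dots$ be independent with law $\mu$, and put
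$$L_n=g_n\cdots g_1,\qquad L_0=I,\qquad \xi(g)=\log\max(\|g\|,\|g^{-1}\|).$$

**Theorem** (Benoist–Quint [BQ, Theorem 1.1]). *Suppose that $\Gamma$ is strongly irreducible, that its image in $\mathrm{PGL}(V)$ is unbounded, and that $\int\xi^2\,d\mu<\infty$. Let $\lambda_1=\lim_n\frac1n\mathbb E\log\|L_n\|$. Then there is $\Phi>0$ such that*
$$\frac{\log\|L_n\|-n\lambda_1}{\sqrt n}\longrightarrow \mathcal N(0,\Phi)\quad\text{in law.}$$

### Previous proofs

Furstenberg and Kesten [FK] proved a central limit theorem for positive matrices. Le Page [LP] and Guivarc'h and Raugi [GR] treated general matrices under an exponential moment. Jan [J] weakened this to polynomial moments.

Benoist and Quint reached the second moment. They prove a Baum–Katz theorem for martingales and transfer it to cocycles and then to matrix norms. Together with the simplicity of the top Lyapunov exponent, this shows that the dual stationary measure is log-regular, which lets them solve a Poisson equation. An algebraic lemma reduces the general case to the proximal one. Positivity of $\Phi$ comes from Benoist's results on Zariski dense semigroups.

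Three later approaches also reach the second moment.

* Cuny, Dedecker and Jan [CDJ] treat the proximal case by comparing two trajectories driven by the same matrices. They control the distance between the trajectories by large deviation estimates of Benoist–Quint type.
* Dinh, Kaufmann and Wu [DKW] give an analytic proof for $\mathrm{SL}_2(\mathbb C)$.
* Péneau [P, Theorem 2] treats the proximal case by constructing pivotal times. His moment assumption on the inverse is weaker. His statement does not assert that the variance is positive.

The recent work of Barrientos and Malicet [BM] removes irreducibility when the top exponent is simple, but assumes an exponential moment.

### What is new

The contribution of this paper is the proof. Like [BQ], we use the martingale method of Gordin and Lifšic [GL]. Like [J, CDJ], we compare two trajectories.

The new step is Lemma 3. We never estimate how close the trajectories are at a given time. We bound instead the expected *number of times* their distance lies in $(e^{-j-1},e^{-j}]$, uniformly in $j$. A last-exit argument, familiar from renewal theory, derives this bound from qualitative contraction alone. The second moment makes the oscillations of the drift summable over $j$, and the Poisson equation is then solved by a convergent series.

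The other parts of the proof also become elementary.

| Task | In [BQ] | Here |
|---|---|---|
| Contraction | Furstenberg–Kifer–Hennion theorem and simplicity of $\lambda_1$ (cited) | Doob's inequality and compactness |
| Poisson equation | Theorem 2.2 and Propositions 3.1, 3.2, 4.1, 4.5, 4.9 | Lemma 3 and a geometric series |
| Non-proximal case | An irreducible proximal subquotient of $\wedge^rV$ (Lemma 4.13) | A compact invariant set of lines in $\wedge^rV$ |
| $\Phi>0$ | Structure of Zariski dense semigroups (cited) | Linear algebra of quadratic forms |

Lemmas 1 and 2 are forms of classical facts due to Furstenberg [F] and Guivarc'h–Raugi [GR]; see [BL, Part A, Chapter III]. The use of $\wedge^rV$ is also classical. We prove both lemmas directly, so **no theorem about random matrix products is assumed**.

### Tools and conventions

We use the strong Markov property, Birkhoff's theorem, ergodicity of the i.i.d. shift, and the following textbook facts.

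* A random walk by continuous maps on a compact metric space has a stationary probability measure. (Take a limit point of Cesàro averages.)
* *Doob's inequality.* A nonnegative martingale satisfies $\mathbb P(\sup_nH_n\ge s)\le \mathbb EH_0/s$ for $s>0$.
* *Lévy's zero–one law.* If $E\in\sigma(g_1,g_2,\dots)$, then $\mathbb P(E\mid g_1,\dots,g_k)\to\mathbf 1_E$ almost surely.
* *The martingale central limit theorem* [Bi, I]. If $(D_n)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{k\le n}D_k\to\mathcal N(0,\mathbb ED_1^2)$ in law.

Changing the norm changes $\log\|g\|$ by a bounded amount. We therefore use the Euclidean norm on $V$ and its exterior powers, and the corresponding operator norms. In formulas, a point of a projective space stands for a unit vector spanning it.

We add $I$ to $\Gamma$, which changes no hypothesis. Unboundedness in $\mathrm{PGL}(V)$ means that $\sup_{g\in\Gamma}\|g\|\|g^{-1}\|=\infty$. We work on $\Omega=(\operatorname{supp}\mu)^{\mathbb N}$, so that $L_n\in\Gamma$ always. Conversely, each element of $\Gamma$ lies in the support of the law of some $L_n$.

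Sections 2 and 3 use only strong irreducibility. The second moment enters in Section 4, and unboundedness in Section 5.

## 2. Every vector grows like the norm

**Lemma 1.** *For every $\varepsilon>0$ there is $K$ such that, for every vector or $d\times d$ matrix $a$,*
$$\mathbb P\big(\|L_n\|\,\|a\|\le K\|L_na\|\ \text{ for all }n\ge0\big)\ge1-\varepsilon .$$

*Proof.* Let $\eta$ be a probability measure on the projective space $\mathrm P(V)$ that is stationary for the transposed matrices: $\eta=\int(g^{\mathsf T})_*\eta\,d\mu(g)$.

We first recall Furstenberg's argument that $\eta$ gives no mass to hyperplanes. For a subspace $U$, put $\alpha(U)=\eta\{f:f\perp U\}$. Stationarity gives
$$\alpha(U)=\int\alpha(gU)\,d\mu(g).$$
Suppose that $\alpha(U)>0$ for some $U\neq0$, and let $k<d$ be the largest dimension of such a subspace. Distinct $k$-dimensional subspaces satisfy $\alpha(U+U')=0$, so the sets $\{f\perp U\}$ are disjoint up to null sets. Hence $\alpha$ attains its maximum over $k$-dimensional subspaces, and the set $\mathcal U$ of maximizers is finite. For $U\in\mathcal U$, the displayed identity forces $gU\in\mathcal U$ for almost every $g$, hence for every $g\in\operatorname{supp}\mu$. This contradicts strong irreducibility.

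It follows that
$$\beta(t):=\sup_{\|v\|=1}\eta\{f:|\langle f,v\rangle|\le t\}\longrightarrow0\qquad(t\to0).$$
Indeed, otherwise a limit point $v$ of almost maximizing vectors would satisfy $\eta\{f\perp v\}>0$.

Fix $t>0$ with $\beta(t)<1$, and fix unit vectors $v,w$. By stationarity of $\eta$,
$$H_n=\eta\big\{f:\ |\langle f,L_nv\rangle|\le t\,|\langle f,L_nw\rangle|\big\}$$
is a nonnegative martingale, and $H_0\le\beta(t)$. If $\|L_nv\|\le t^2\|L_nw\|$, the set defining $H_n$ contains every $f$ with $|\langle f,L_nw\rangle|>t\|L_nw\|$, so $H_n\ge1-\beta(t)$. Doob's inequality gives
$$\mathbb P\big(\|L_nv\|\le t^2\|L_nw\|\text{ for some }n\big)\le\frac{\beta(t)}{1-\beta(t)}.$$
Choose $t$ so that the right side is at most $\varepsilon/d$, and let $w$ run through the standard basis. Since $\|L_n\|\le\sqrt d\,\max_i\|L_ne_i\|$, this proves the lemma for vectors, with $K=\sqrt d/t^2$.

For a matrix $a$, apply the vector case to $au$, where $\|u\|=1$ and $\|au\|=\|a\|$. ∎

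## 3. Bounded time at each scale

Let $S$ be the closure of $\mathbb R\Gamma=\{tg:t\in\mathbb R,\ g\in\Gamma\}$ in the space of matrices. It is a semigroup. Let $r$ be the least rank of a nonzero element of $S$, and write $\hat a=\wedge^ra$ for the action of a matrix $a$ on $W=\wedge^rV$. (In the proximal case, $r=1$ and $\hat a=a$.)

The continuous function $\|\hat a\|$ does not vanish on the compact set $\{a\in S:\|a\|=1\}$. So there is $c>0$ with
$$c\|a\|^r\le\|\hat a\|\le\|a\|^r\qquad(a\in S).\tag{1}$$

For any nonzero matrix $a$, put
$$\gamma(a)=\frac{\|\wedge^2\hat a\|}{\|a\|^{2r}}.$$
This function is continuous and invariant under scaling. It vanishes when $\operatorname{rank}a\le r$, because then $\operatorname{rank}\hat a\le1$. For invertible $g$, the bound $\|\wedge^2\hat g\|\le\|g\|^{2r}$ gives
$$\gamma(ga)\le\Big(\frac{\|g\|\,\|a\|}{\|ga\|}\Big)^{2r}\gamma(a).\tag{2}$$

**Lemma 2.** *Almost surely, $\gamma(L_n)\to0$.*

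*Proof.* Fix $s>0$. For $a\ne0$, let
$$p(a)=\mathbb P\big(\gamma(L_na)<s\text{ for some }n\big).$$
Take $\pi\in S$ of rank $r$. By irreducibility there is $h\in\Gamma$ with $\pi ha\neq0$, and then $\gamma(\pi ha)=0$. Approximating $\pi$ by multiples of elements of $\Gamma$, we find $g\in\Gamma$ with $\gamma(gha)<s$. Hence $p(a)>0$.

The function $p$ is invariant under scaling, and it is lower semicontinuous by Fatou's lemma. By compactness of the unit sphere, $p\ge p_0$ for some $p_0>0$.

Let $\tau=\inf\{n:\gamma(L_n)<s\}$. For every $k$,
$$\mathbb P(\tau<\infty\mid g_1,\dots,g_k)\ge p(L_k)\ge p_0,$$
so $\tau<\infty$ almost surely by Lévy's zero–one law. Now apply Lemma 1 to the walk after time $\tau$, with $a=L_\tau$. By (2),
$$\mathbb P\big(\limsup_n\gamma(L_n)\le K^{2r}s\big)\ge1-\varepsilon.$$
The constant $K$ does not depend on $s$. Let $s\to0$, and then $\varepsilon\to0$. ∎

Our state space is
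$$X=\{\operatorname{Im}\hat a:\ a\in S,\ \|a\|=1,\ \operatorname{rank}a=r\}\subset\mathrm P(W).$$
It is nonempty and invariant under the action $gx:=\hat g(x)$ of $\Gamma$. It is compact, because on the unit sphere of $S$ the condition $\operatorname{rank}a=r$ is the closed condition $\operatorname{rank}a\le r$. We give $X$ the distance $\delta(x,y)=\|x\wedge y\|\le1$, the sine of the angle between the two lines.

Let $x=\operatorname{Im}\hat a$ with $a$ as above. Since $\hat a$ has rank one, $\|\hat gx\|=\|\hat g\hat a\|/\|\hat a\|$. Thus (1) gives
$$c\|ga\|^r\le\|\hat gx\|\le\|g\|^r\qquad(g\in\Gamma).\tag{3}$$
Define the random variable
$$R(x)=\sup_{n\ge0}\frac{\|L_n\|^r}{\|\hat L_nx\|}.$$
Lemma 1 and (3) show that
$$\lim_{K\to\infty}\ \sup_{x\in X}\ \mathbb P(R(x)>K)=0.\tag{4}$$
Also, for all $x,y\in X$,
$$\delta(L_nx,L_ny)=\frac{\|\hat L_nx\wedge\hat L_ny\|}{\|\hat L_nx\|\,\|\hat L_ny\|}\le\gamma(L_n)\,R(x)R(y)\,\delta(x,y).\tag{5}$$
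In particular, $\delta(L_nx,L_ny)\to0$ almost surely.

**Lemma 3.** *There is an integer $m$ such that, for all $x,y\in X$ and all integers $j\ge0$,*
$$\sum_{n\ge0}\mathbb P\big(e^{-j-1}<\delta(L_nx,L_ny)\le e^{-j}\big)\le2m.$$

*Proof.* By (4), choose $K$ with $\mathbb P(R(x)>K)\le1/6$ for all $x$. By Lemma 2, choose $m\ge1$ such that, with probability at least $5/6$, we have $\gamma(L_n)\le1/(eK^2)$ for all $n\ge m$. Then (5) gives, for all $x,y\in X$,
$$\mathbb P\big(\delta(L_nx,L_ny)\le e^{-1}\delta(x,y)\ \text{ for all }n\ge m\big)\ge\tfrac12.\tag{6}$$

Now fix $x,y,j$ and write $\delta_n=\delta(L_nx,L_ny)$. Put
$$A_n=\{e^{-j-1}<\delta_n\le e^{-j}\},\qquad B_n=A_n\cap\{\delta_k\le e^{-1}\delta_n\text{ for all }k\ge n+m\}.$$
Condition on $g_1,\dots,g_n$ and apply (6) to the pair $(L_nx,L_ny)$. This gives $\mathbb P(B_n)\ge\frac12\mathbb P(A_n)$.

If $B_n$ occurs, then no $A_k$ with $k\ge n+m$ occurs. So at most $m$ of the events $B_n$ can occur together, and
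$$\sum_n\mathbb P(A_n)\le2\,\mathbb E\sum_n\mathbf 1_{B_n}\le2m.\qquad∎$$

## 4. The central limit theorem

For $g\in\Gamma$ and $x\in X$, define
$$\sigma(g,x)=\tfrac1r\log\|\hat gx\|,\qquad\varphi(x)=\int\sigma(g,x)\,d\mu(g).$$
Then $\sigma(gh,x)=\sigma(g,hx)+\sigma(h,x)$. Since $\|\hat g^{\pm1}\|\le e^{r\xi(g)}$, we have $|\sigma(g,x)|\le\xi(g)$.

**Step 1: the oscillations of $\varphi$ are summable over scales.** Two lines $x,y$ have unit representatives with $\|x-y\|\le2\delta(x,y)$. Therefore
$$\frac{\|\hat gx\|}{\|\hat gy\|}\le1+2e^{2r\xi(g)}\delta(x,y),$$
and the same bound holds with $x$ and $y$ exchanged. So $\delta(x,y)\le e^{-j}$ implies
$$|\varphi(x)-\varphi(y)|\le b_j:=2\int\min\big(\xi,\,e^{2r\xi-j}\big)\,d\mu.$$
Bound the minimum by $\xi$ when $j\le2r\xi$, and sum a geometric series over the remaining $j$. This gives
$$\sum_{j\ge0}b_j\le2\int\big(\xi(2r\xi+1)+2\big)\,d\mu<\infty.$$

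**Step 2: the Poisson equation.** Sort the times $n$ according to the scale of $\delta(L_nx,L_ny)$. Lemma 3 gives, for all $x,y\in X$,
$$\sum_{n\ge0}\mathbb E\,|\varphi(L_nx)-\varphi(L_ny)|\le2m\sum_{j\ge0}b_j=:C.\tag{7}$$
Let $\nu$ be a $\mu$-stationary probability measure on $X$, and put $\lambda=\int\varphi\,d\nu$. Then $\int\mathbb E\varphi(L_ny)\,d\nu(y)=\lambda$ for every $n$. Integrating (7) in $y$ yields
$$\sum_{n\ge0}|\mathbb E\varphi(L_nx)-\lambda|\le C.$$
So $\psi(x)=\sum_{n\ge0}(\mathbb E\varphi(L_nx)-\lambda)$ is a Borel function with $|\psi|\le C$. By dominated convergence,
$$\int\psi(gx)\,d\mu(g)=\psi(x)-\varphi(x)+\lambda\qquad(x\in X).\tag{8}$$

**Step 3: the martingale.** Let $x_0$ have law $\nu$ and be independent of $(g_n)$. Put $x_n=L_nx_0$ and
$$D_n=\sigma(g_n,x_{n-1})-\lambda+\psi(x_n)-\psi(x_{n-1}).$$
The sequence $(D_n)$ is stationary and square-integrable. By (8), $\mathbb E(D_n\mid x_0,g_1,\dots,g_{n-1})=0$.

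It is also ergodic. Let $\theta$ be the shift on $\Omega$. The map $T(\omega,x)=(\theta\omega,g_1x)$ preserves $\mathbb P\otimes\nu$, and $D_n=D_1\circ T^{n-1}$. Consider $F(\omega,x)=u(\omega)f(x)$, with $u$ bounded and measurable and $f$ continuous. For all $x,y$ we have $\delta(L_nx,L_ny)\to0$ almost surely. By Fubini's theorem, the Birkhoff limit of $F$ is therefore almost everywhere a function of $\omega$ alone. This function is $\theta$-invariant, hence constant. Such functions $F$ span a dense subspace of $L^1(\mathbb P\otimes\nu)$, so $T$ is ergodic.

The martingale central limit theorem now applies to
$$M_n=D_1+\dots+D_n=\sigma(L_n,x_0)-n\lambda+\psi(x_n)-\psi(x_0).\tag{9}$$
It gives $M_n/\sqrt n\to\mathcal N(0,\Phi)$ in law, where $\Phi=\mathbb ED_1^2$.

**Step 4: return to the norm.** By (3), (4) and (9),
$$\sup_n\big|\log\|L_n\|-n\lambda-M_n\big|\le2C+\tfrac1r\log R(x_0)<\infty\quad\text{almost surely.}\tag{10}$$
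Hence $(\log\|L_n\|-n\lambda)/\sqrt n\to\mathcal N(0,\Phi)$ in law.

In particular, $\frac1n\log\|L_n\|\to\lambda$ in probability. These variables are bounded in $L^2$, because $|\log\|L_n\||\le\sum_{k\le n}\xi(g_k)$. So their expectations also converge to $\lambda$, which means that $\lambda=\lambda_1$.

## 5. The variance is positive

Suppose that $\Phi=0$. We show that $\Gamma$ is bounded in $\mathrm{PGL}(V)$. The underlying algebraic fact is close to a theorem of Protasov and Voynov on semigroups with constant spectral radius [PV, Theorem 2]. We argue directly.

**Step 1: after rescaling, $\Gamma$ is bounded.** Since $M_n=0$ almost surely, (9) gives $|\sigma(L_n,x_0)-n\lambda|\le2C$ almost surely. Fix $x=\operatorname{Im}\hat a$ in the support of $\nu$. By continuity of $\sigma$,
$$|\sigma(h_n\cdots h_1,x)-n\lambda|\le2C\qquad\text{for all }n\text{ and all }h_1,\dots,h_n\in\operatorname{supp}\mu.$$
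Replace $\mu$ by its image under $g\mapsto e^{-\lambda}g$. This changes neither $S$, nor $X$, nor the image of $\Gamma$ in $\mathrm{PGL}(V)$. We now have $|\sigma(g,x)|\le2C$ for all $g\in\Gamma$.

By (3), $\|g\|\ge e^{-2C}$ for all $g\in\Gamma$, and the set $\Gamma a$ is bounded. The vectors with bounded $\Gamma$-orbit form an invariant subspace containing $\operatorname{Im}a\neq0$. This subspace is $V$ by irreducibility, so $\Gamma$ is bounded.

**Step 2: some orbit lies on an ellipsoid.** The nonnegative quadratic forms
$$q_n(v)=\frac1n\sum_{k=0}^{n-1}\mathbb E\|L_kv\|^2$$
form a bounded sequence and have trace at least $e^{-4C}$. Any limit point $q$ is nonzero and nonnegative, and satisfies
$$\int q(gv)\,d\mu(g)=q(v)\qquad(v\in V).\tag{11}$$
By (11), the kernel of $q$ is $\Gamma$-invariant. Hence $q$ is positive definite.

Let $w$ maximize $q$ on the compact invariant set $\overline{\Gamma e_1}$. Then $w\ne0$ and $q(L_nw)\le q(w)$, while (11) gives $\mathbb E\,q(L_nw)=q(w)$. So $q(L_nw)=q(w)$ almost surely. By continuity, $q$ is constant on $\Gamma w$.

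**Step 3: the inverses are bounded.** Let $\mathcal Q$ be the finite-dimensional vector space of quadratic forms that are constant on $\Gamma w$. For $g\in\Gamma$, the linear map $p\mapsto p\circ g$ sends $\mathcal Q$ injectively into itself, and hence onto itself. Thus $q\circ g^{-1}\in\mathcal Q$. Evaluating at $gw$ shows that its constant value on $\Gamma w$ is $q(w)$. That is,
$$q(g^{-1}v)=q(w)\qquad\text{for all }g\in\Gamma,\ v\in\Gamma w.$$
By irreducibility, $\Gamma w$ contains a basis of $V$. Since $q$ is positive definite, $\sup_{g\in\Gamma}\|g^{-1}\|<\infty$.

With Step 1, this bounds $\|g\|\|g^{-1}\|$ on $\Gamma$, contrary to the hypothesis. Hence $\Phi>0$, and the Theorem is proved. ∎

**Remark.** By Lemma 1, the same central limit theorem holds for $\log\|L_nv\|$, uniformly over unit vectors $v$. The error in (10) is almost surely bounded, so Stout's law of the iterated logarithm for stationary ergodic martingale differences [S] also passes from $M_n$ to $\log\|L_n\|-n\lambda_1$. We have not treated the further results of [BQ] on other local fields or on the support of the multidimensional limit law.
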